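\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thmx}{Theorem}
\newtheorem*{corx}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nrd}{Nrd}
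\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Generic Galois extensions via symbol algebras]{Generic Galois extensions for groups of order $5^5$ via symbol algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two extraspecial groups of order $5^5$ have generic Galois extensions over every field containing $\QQ(\zeta_5)$. This completes the classification of the groups of order $5^5$ whose complex field of invariants is retract rational.

The main step concerns the variety of all presentations of a degree five algebra as a symbol. It has a rational point by a theorem of Belmans and Van den Bergh, and we show that it is retract rational. Hence presentations satisfy weak approximation, lift over semilocal rings, and are connected by rational curves.
\end{abstract}
\maketitle

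\section*{Introduction}
Generic Galois extensions were introduced by Saltman \cite{Sal82} in order to parametrize all Galois extensions with a given finite group $\Gamma$ by independent variables. Over an infinite field $k$, one exists exactly when the field of invariants $k(V)^\Gamma$ of a faithful representation is retract rational \cite{Sal84}. This is the form of Noether's problem that governs generic polynomials.

Over $\CC$, the answer is positive for groups of order at most $p^4$ \cite{CK}, and the first counterexamples among $p$-groups of odd order have order $p^5$ \cite{HKK}. This leads to the following problem.
\begin{question}
Which groups of order $p^5$ have a generic Galois extension over $\CC$? In particular, do the extraspecial ones?
\end{question}
The answer is known for $p=2$ \cite{CHKP} and $p=3$ \cite{CHHK,HKY}. For $p=5$ there are ten isoclinism families $\Phi_1,\dots,\Phi_{10}$, and nine of them are decided by \cite{Kan,HKK,HKY}. The remaining family $\Phi_5$ consists of the two extraspecial groups, which we treat here.
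\begin{thmx}[Theorem \ref{thm:extra}]
Let $k$ be a field containing $\QQ(\zeta_5)$, let $\Gamma$ be extraspecial of order $5^5$, and let $V$ be a faithful representation. Then $k(V)^\Gamma$ is retract rational over $k$.
\end{thmx}
\begin{corx}[Corollary \ref{cor:class}]
A group of order $5^5$ has a generic Galois extension over $\CC$ if and only if it does not belong to $\Phi_6$, $\Phi_7$ or $\Phi_{10}$.
\end{corx}
A torsor under an extraspecial group of order $p^5$ amounts, up to a central twist, to two ways of writing one algebra of degree $p$ as a symbol $(a,b)$. We deduce the theorem from the following result on such presentations.
\begin{thmx}[Theorem \ref{thm:main}, Corollaries \ref{cor:wa}--\ref{cor:lift}]
Let $A$ be a central simple algebra of degree five over a field containing $\QQ(\zeta_5)$. The variety
\[X_A=\{(x,y)\in A^\times\times A^\times \mid yx=\zeta_5xy\}\]
is retract rational. It satisfies weak approximation, and any two of its rational points lie on a rational curve. Moreover, for an Azumaya algebra of degree five over a semilocal $\QQ(\zeta_5)$-algebra, any choice of such pairs over the residue fields lifts.
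\end{thmx}

\subsection*{Strategy of proof}
Since the generic division algebra of degree five is a symbol, there are two noncommutative polynomials $P,Q$ whose general values on $A$ form a point of $X_A$. This gives a map to $X_A$ from an open subset of an affine space. We have no control on the set of rational points in its image. What we prove is that every point of $X_A$, over every field, is the \emph{limit} of the image of a formal arc.

To find the arc, we evaluate $P$ and $Q$ in a quantum torus. Whatever these polynomials are, the lowest terms of their values are monomials, and a monomial change of variables turns them into the prescribed pair. Applied to the generic point of $X_A$, this yields retract rationality.

\subsection*{Relation with other works}
The closest earlier result is the theorem of Belmans and Van den Bergh \cite{BV} that division algebras of degree five are cyclic, over any field. Its statement provides one presentation of each algebra. The Galois problem above requires control of all of them, and this is what we add. For completeness we include a proof of the case of their theorem that we use. We claim no priority for it, nor that the argument differs from theirs.

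Specializing a generic division algebra to twisted Laurent series and taking lowest terms is Amitsur's method \cite{Ami}. He used it to exclude maximal subfields, while here it produces approximations. Our test for retract rationality is a special case of Saltman's lifting criterion \cite{Sal84}.

We do not decide whether $k(V)^\Gamma$ is stably rational. Likewise, Corollary \ref{cor:chain} connects presentations by a rational curve, which is weaker than a chain of elementary moves as in Rost's lemma in degree three \cite{Ros}. For $p\geq7$ our results are conditional on the cyclicity problem \cite[\S1]{ABGV}, and they give a new sufficient condition for the existence of a noncyclic algebra (Corollary \ref{cor:noncyclic}).

\subsection*{Structure of the paper}
Section \ref{sec:retract} contains the criteria for retract rationality. Section \ref{sec:five} is devoted to cyclicity in degree five, and a reader willing to quote \cite{BV} may skip it. The main results are proved in Section \ref{sec:symbols}.

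\subsection*{Notation and assumptions}
Throughout, $p$ is an odd prime and $k$ is a field of characteristic zero with a fixed primitive $p$-th root of unity $\zeta$. All fields and rings contain $k$, and varieties are integral.

For $a,b\in K^\times$, the symbol $(a,b)$ is the $K$-algebra generated by $x,y$ with $x^p=a$, $y^p=b$ and $yx=\zeta xy$, or its class in $\Br(K)$. We write $\Trd$ and $\Nrd$ for the reduced trace and norm. A \emph{place} of $K$ is an equivalence class $v$ of nontrivial absolute values, and $K_v$ is the completion.

\section{Retract rationality}\label{sec:retract}
\subsection{Basic definitions}
\begin{df}
A $K$-variety $Y$, or its function field, is \emph{retract rational} if there are a dense open $Y_0\subset Y$, an open subset $N$ of an affine space over $K$, and morphisms $i\colon Y_0\to N$ and $r\colon N\to Y_0$ with $r\circ i=\mathrm{id}$.
\end{df}
For a finite group $\Gamma$ with a faithful representation $V$ over $k$, retract rationality of $k(V)^\Gamma$ is equivalent to the existence of a generic Galois extension, and also to that of a generic polynomial \cite{Sal84}, \cite[Chapter 5]{JLY}.

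Let $Y$ be an affine $K$-variety of dimension $d$ and set $F=K(Y)$. Choose a hypersurface $Y'\subset\Aff^{d+1}_K$ birational to $Y$, and let $O$ be the local ring of $\Aff^{d+1}_K$ at the generic point of $Y'$. It is a discrete valuation ring with residue field $F$. Let $E$ be its fraction field, and let $\widehat O$ and $\widehat E$ be the completions. As $F/K$ is separable, there is an isomorphism of $K$-algebras $\widehat O\simeq F[[s]]$ inducing the identity on $F$.

\begin{lm}\label{lm:dvr}
Let $D\subset Y(\widehat E)$ be the open set of points of $Y(\widehat O)$ that reduce to the generic point of $Y$. If $D$ meets $Y(E)$, then $Y$ is retract rational.
\end{lm}
\begin{proof}
Since $E\cap\widehat O=O$, a point of $D\cap Y(E)$ lies in $Y(O)$. It extends to a morphism $r\colon N\to Y$ on an open $N\subset\Aff^{d+1}_K$ meeting $Y'$, and the restriction of $r$ to $Y'$ is the chosen birational equivalence. Its inverse defines $i\colon Y_0\to N$ on a dense open $Y_0$. Replace $N$ by $r^{-1}(Y_0)$.
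\end{proof}

\subsection{Limits of arcs}
\begin{df}
Let $f\colon N\to Y$ be a morphism of $K$-varieties and $F/K$ a field extension. A point $y\in Y(F)$ is a \emph{limit of $f$} if there is $\gamma\in N(F((s)))$ such that $f(\gamma)$ lies in $Y(F[[s]])$ and reduces to $y$.
\end{df}
\begin{prop}\label{prop:limit}
Let $Y$ be affine and let $N$ be open in an affine space. If the generic point of $Y$ is a limit of $f\colon N\to Y$, then $Y$ is retract rational.
\end{prop}
\begin{proof}
By assumption $f^{-1}(D)$ is a nonempty open subset of $N(\widehat E)$. It meets the dense subset $N(E)$, so Lemma \ref{lm:dvr} applies.
\end{proof}

\subsection{Relation with approximation}
The next two lemmas are standard.
\begin{lm}\label{lm:wa}
Let $Y$ be a smooth retract rational $K$-variety and $\Sigma$ a finite set of places of $K$. Then $Y(K)$ is dense in $\prod_{v\in\Sigma}Y(K_v)$.
\end{lm}
\begin{proof}
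By the implicit function theorem, $Y_0(K_v)$ is dense in $Y(K_v)$. Given points $y_v\in Y_0(K_v)$, approximate the $i(y_v)$ by a point of $N(K)$ and apply $r$.
\end{proof}
\begin{lm}\label{lm:torsors}
Let $\Gamma$ be a finite group. Suppose that $H^1(E,\Gamma)\to H^1(\widehat E,\Gamma)$ is surjective for every discretely valued field $E\supset k$. Then $k(V)^\Gamma$ is retract rational for every faithful representation $V$.
\end{lm}
\begin{proof}
Let $V^\circ\subset V$ be a dense invariant affine open on which $\Gamma$ acts freely. We use Lemma \ref{lm:dvr} for $Y=V^\circ/\Gamma$. The inclusion $F\subset F[[s]]$ gives a point $y\in D$. By assumption, the fibre of $V^\circ\to Y$ over $y$ comes from a torsor $T$ over $E$. Hence $y$ lifts to an $\widehat E$-point of the twist ${}^TV^\circ\to Y_E$. By Hilbert's Theorem 90, ${}^TV^\circ$ is open in an affine space over $E$. A sufficiently close $E$-point of it maps to $D\cap Y(E)$.
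\end{proof}

\section{Division algebras of degree five}\label{sec:five}
In this section $p=5$, so that $\sqrt5\in k$. We prove the following case of \cite[Theorem A]{BV}.
\begin{thm}[Belmans--Van den Bergh]\label{thm:cyclic}
Every central division algebra $A$ of degree five over a field $K\supset k$ is a symbol.
\end{thm}
We rely on two classical theorems. The first is Springer's: a quadratic form that is isotropic over an extension of odd degree is isotropic \cite[Chapter VII]{Lam}. The second is due to Rowen and Saltman \cite{RS}: over a field containing a primitive $n$-th root of unity, a division algebra of odd degree $n$ split by a dihedral Galois extension of degree $2n$ is cyclic.

\subsection{Elliptic normal quintics}
Let $C\subset\PP(W)=\PP^4$ be a smooth curve of genus one, embedded by a complete linear system of degree five. Here $\PP(W)$ is the space of lines in $W$. Let $I$ be the space of quadratic forms vanishing on $C$, and let $q\colon W\to I^\vee$ be the evaluation map. The following facts are classical \cite{Hul,CrK}.
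\begin{enumerate}
\item[(a)] The space $I$ has dimension five and generates the ideal of $C$. In particular, $dq$ has rank three at each nonzero vector lying over $C$.
\item[(b)] The map $q$ is dominant. It induces the quadro-cubic Cremona transformation of $\PP^4$.
\item[(c)] The secant variety of $C$ is a geometrically integral quintic hypersurface $\{\sigma=0\}$.
\item[(d)] Over $\overline K$, translations by $5$-torsion points lift to linear automorphisms of $W$. Two of these lifts, say $g$ and $h$, have commutator $\zeta$.
\end{enumerate}

\subsection{A curve of square-zero elements}
Fix a maximal subfield $L\subset A$. We take a linear section of a twisted Grassmannian, a construction close to that of de Jong and Ho \cite{dJH}.
\begin{lm}\label{lm:curve}
There are a curve $C\subset\PP(W)$ as above, defined over $K$ and with $C(L)\neq\emptyset$, and a nonzero linear map $e\colon W\to A$ with the following property. If $A_F=\End(V)$ over a field $F\supset K$ and $w\in W_F$ lies over $C$, then there is a two-dimensional subspace $S\subset V$ with
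\[\operatorname{im}e(w)\subset S\subset\ker e(w).\]
\end{lm}
\begin{proof}
Let $G$ be the form of $\Gr(2,5)$ associated with $A$. A transversal section of $\Gr(2,5)\subset\PP^9$ by a $\PP^4$ is a connected genus one curve of degree five that spans this $\PP^4$. Thus the five-tuples of points that span a transversal $\PP^4$ form a nonempty open subset of $\Gr(2,5)^5$.

Since $L$ splits $A$, the Weil restriction $R_{L/K}(G_L)$ is rational. So there is a point of $G(L)$ whose five conjugates form such a tuple. The corresponding section is Galois invariant and descends to a curve $C\subset G$ containing a closed point $Z\simeq\Spec L$. Set $H=\cO_C(Z)$ and $W=H^0(C,H)^\vee$, and embed $C$ by $H$.

The cotangent space of $\Gr(2,V)$ at $S$ is $\operatorname{Hom}(V/S,S)\subset\End(V)$. By descent, $\Omega=\Omega_G|_C$ is a subbundle of $A\otimes\cO_C$. It has rank $6$, and it has degree $-25$ because the Grassmannian has canonical bundle $\cO(-5)$. Riemann--Roch gives $\chi(\Omega\otimes H)=-25+30>0$. Any nonzero
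\[e\in H^0(C,\Omega\otimes H)\subset A\otimes W^\vee\]
has the required property.
\end{proof}
The quadratic map $w\mapsto e(w)^2$ vanishes on $C$. Hence there is a linear map $u\colon I^\vee\to A$ such that
\begin{equation}\label{eq:square}
e(w)^2=u(q(w)).
\end{equation}
Define a linear and a quadratic form on $I^\vee$ by
\[\ell=-\tfrac12\Trd(u),\qquad \psi=\tfrac18\left(\Trd(u)^2-2\Trd(u^2)\right).\]
\begin{lm}\label{lm:charpoly}
For $\epsilon\in I^\vee$, the reduced characteristic polynomial of $u(\epsilon)$ is
\[T\left(T^2+\ell(\epsilon)T+\psi(\epsilon)\right)^2-\Nrd u(\epsilon).\]
\end{lm}
\begin{proof}
The linear form $\Trd e(w)$ vanishes on $C$, so it is zero. The cubic form $\Trd e(w)^3$ has derivative $3\Trd(e(w)^2e(w'))$ in the direction $w'$, so it is singular along $C$. It therefore vanishes on every secant line, and it is zero by (c).

By Newton's identities, $e(w)$ has characteristic polynomial
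\[T^5+\ell(q(w))T^3+\psi(q(w))T-\Nrd e(w).\]
Squaring the roots gives the formula for $\epsilon=q(w)$. The general case follows from (b).
\end{proof}
\begin{lm}\label{lm:inj}
The map $u$ is injective.
\end{lm}
\begin{proof}
The quintic $\Nrd e(w)$ is nonzero, as $A$ is a division algebra and $e\neq0$. It has multiplicity at least three along $C$, where $e(w)$ has rank at most two. So it vanishes on all secant lines and is a scalar multiple of $\sigma$. By \eqref{eq:square}, the quintic $n=\Nrd\circ u$ satisfies $n\circ q=c\sigma^2$ with $c\neq0$.

Work over $\overline K$. The automorphisms $g,h$ of (d) preserve $\sigma$ up to scalars. They act on $I^\vee$ compatibly with $q$, so by (b) they preserve $n$ up to scalars. Hence they preserve the subspace
\[M=\{\epsilon\in I^\vee_{\overline K}\mid \partial_\epsilon n=0\},\]
which is proper and contains $\ker u$. Their commutator acts on $I^\vee$ as $\zeta^2$. Taking determinants on $M$ shows that $5$ divides $\dim M$, so $M=0$.
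\end{proof}

\subsection{Dihedral subfields}
\begin{prop}\label{prop:isotropic}
The quadratic form $\ell^2-5\psi$ is isotropic over $K$.
\end{prop}
\begin{proof}
By Springer's theorem we may work over $L$. Write $A_L=\End(V)$, take a nonzero $w_0\in W_L$ over $C$, and set $e_0=e(w_0)$. Let $S$ be as in Lemma \ref{lm:curve}. By (a), the image $\Pi\subset I_L^\vee$ of $dq_{w_0}$ has dimension three.

For $\epsilon=dq_{w_0}(w)$, differentiating \eqref{eq:square} gives $u(\epsilon)=e_0e(w)+e(w)e_0$. This endomorphism preserves $S$. Its restriction $m(\epsilon)\in\End(S)$ is linear in $\epsilon$ and agrees with the restriction of $e_0e(w)$. As $e_0^2=0$ and $e_0e(w)$ has image in $S$, we get
\[\Trd u=2\tr m,\qquad \Trd u^2=2\tr m^2.\]
Thus $\ell=-\tr m$ and $\psi=\det m$ on $\Pi$. In terms of the entries of $m$,
\[\ell^2-5\psi=m_{11}^2-3m_{11}m_{22}+m_{22}^2+5m_{12}m_{21}.\]
This vanishes when $m_{21}=0$ and $2m_{11}=(3+\sqrt5)m_{22}$. These two linear equations have a nonzero solution in $\Pi$.
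\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Choose $\epsilon\neq0$ with $\ell(\epsilon)=-5\nu$ and $\psi(\epsilon)=5\nu^2$ for some $\nu\in K$. The element $z=u(\epsilon)$ is nonzero by Lemma \ref{lm:inj}. It is not a scalar: otherwise $(T-z)^5+z^5$ would have distinct roots, against Lemma \ref{lm:charpoly}. So $K(z)$ is a maximal subfield, and
\[z(z^2-5\nu z+5\nu^2)^2\in K.\]
If $\nu=0$, then $K(z)/K$ is a Kummer extension. Otherwise set $t=z/\nu-2$. The relation becomes
\[(t+2)(t^2-t-1)^2=t^5-5t^3+5t+2\in K.\]
Write $t=\theta+\theta^{-1}$ in an extension of $K(z)$ of degree at most two. Then $\theta^5+\theta^{-5}\in K$, so all conjugates of $\theta$ have the form $\zeta^j\theta^{\pm1}$. Hence $K(\theta)/K$ is Galois of degree $5$ or $10$, and it splits $A$. If it is cyclic, so is $K(z)/K$. If it is dihedral, $A$ is cyclic by \cite{RS}. Since $\zeta\in K$, a cyclic algebra of degree five is a symbol.
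\end{proof}

\section{Symbols and extraspecial groups}\label{sec:symbols}
Now $p$ is again an arbitrary odd prime. Consider the following hypothesis.
\begin{itemize}
\item[$(\mathrm C_p)$] The division algebra generated by two generic $p\times p$ matrices over $k$ is a symbol.
\end{itemize}
By Theorem \ref{thm:cyclic}, $(\mathrm C_5)$ holds. \emph{All the results below are therefore unconditional for $p=5$.}

\begin{df}
A \emph{symbol pair} in an Azumaya algebra $A$ of degree $p$ is a pair of units $(x,y)$ with $yx=\zeta xy$.
\end{df}
Over an algebraically closed field, the eigenvalues of $x$ are stable under multiplication by $\zeta$. So they are distinct, and $y$ permutes the eigenlines cyclically. Consequently $x^p$ and $y^p$ are scalars, and the group $\GL_p\times\Gm^2$, acting by conjugation and scaling, is transitive on symbol pairs.

Thus the reduced closed subscheme $X\subset\GL_p^2$ of symbol pairs is smooth, affine and geometrically integral. Let $X_A$ be its twist by the $\PGL_p$-torsor of $A$. Its points over a field $F$ are the symbol pairs of $A_F$, and each of them gives an isomorphism $A_F\simeq(x^p,y^p)$. Our main result is the following.
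\begin{thm}\label{thm:main}
Assume $(\mathrm C_p)$. For every central simple algebra $A$ of degree $p$ over a field $K\supset k$, the variety $X_A$ is retract rational over $K$.
\end{thm}

\subsection{A polynomial family of pairs}
The generic division algebra is obtained from the ring of two generic matrices by inverting its nonzero central elements \cite{Sal99}. Clearing denominators in a symbol pair, we get noncommutative polynomials $P,Q$ in two variables over $k$ such that
\begin{enumerate}
\item[(i)] $QP-\zeta PQ$ vanishes identically on $M_p\times M_p$;
\item[(ii)] $\det P\cdot\det Q$ does not vanish identically on $M_p\times M_p$.
\end{enumerate}
By extension of scalars, both properties hold for any central simple algebra of degree $p$ over an extension of $k$, with $\Nrd$ in place of $\det$. Regard $A$ as an affine space over $K$. We obtain a morphism
\begin{equation}\label{eq:f}
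f\colon N\longrightarrow X_A,\qquad (\lambda,\mu,u,v)\longmapsto(\lambda P(u,v),\,\mu Q(u,v)),
\end{equation}
where $N\subset\Aff^2\times A\times A$ is the nonempty open set on which both entries are invertible.

\subsection{Lowest terms}
\begin{prop}\label{prop:key}
For every field $F\supset K$, every point $(x,y)\in X_A(F)$ is a limit of $f$.
\end{prop}
\begin{proof}
Consider the quantum torus
\[\Lambda=k\langle\xi^{\pm1},\eta^{\pm1}\rangle/(\eta\xi-\zeta\xi\eta).\]
It has the monomials $\xi^i\eta^j$ as a $k$-basis, and they satisfy
\begin{equation}\label{eq:comm}
(\xi^l\eta^m)(\xi^i\eta^j)=\zeta^{im-jl}(\xi^i\eta^j)(\xi^l\eta^m).
\end{equation}
It is free of rank $p^2$ over the infinite domain $k[\xi^{\pm p},\eta^{\pm p}]$, and it becomes a symbol algebra over the fraction field. It is therefore Zariski dense in that algebra. By (ii) there are $u,v\in\Lambda$ such that $P(u,v)$ and $Q(u,v)$ are nonzero.

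Give $\xi$ and $\eta$ integer weights $\alpha$ and $\beta$, chosen so that distinct monomials occurring in these two elements have distinct weights. Let $\xi^i\eta^j$ and $\xi^l\eta^m$ be the monomials of lowest weight in $P(u,v)$ and $Q(u,v)$, and call their weights $d$ and $d'$. Compare the terms of lowest weight in (i). By \eqref{eq:comm} we find
\[im-jl\equiv1\pmod p.\]

Now set $x'=x^my^{-j}$ and $y'=x^{-l}y^i$. By \eqref{eq:comm}, this is again a symbol pair of $A_F$. Up to powers of $\zeta$, the products $x'^iy'^j$ and $x'^ly'^m$ equal $x^{im-jl}$ and $y^{im-jl}$. Since $x^p$ and $y^p$ are scalars,
\begin{equation}\label{eq:back}
x'^iy'^j\in F^\times x,\qquad x'^ly'^m\in F^\times y.
\end{equation}
Define a homomorphism of $k$-algebras
\[\rho\colon\Lambda\longrightarrow A\otimes_KF[s^{\pm1}],\qquad \xi\longmapsto s^\alpha x',\quad \eta\longmapsto s^\beta y'.\]
It commutes with evaluation of $P$ and $Q$. By \eqref{eq:back}, there are $\lambda,\mu\in F^\times$ such that
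\[P(\rho u,\rho v)=s^{d}\left(\lambda x+O(s)\right),\qquad Q(\rho u,\rho v)=s^{d'}\left(\mu y+O(s)\right).\]
Hence $\gamma=(\lambda^{-1}s^{-d},\mu^{-1}s^{-d'},\rho u,\rho v)$ is a point of $N(F((s)))$. The two entries of $f(\gamma)$ are units of $A\otimes F[[s]]$ reducing to $x$ and $y$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:key} to the generic point of $X_A$, and conclude by Proposition \ref{prop:limit}.
\end{proof}

\subsection{Approximation and lifting of symbols}
\begin{cor}\label{cor:wa}
Assume $(\mathrm C_p)$. Let $A$ be central simple of degree $p$ over $K$, and let $\Sigma$ be a finite set of places of $K$. Then $X_A(K)$ is dense in $\prod_{v\in\Sigma}X_A(K_v)$.

In particular, given isomorphisms $A_{K_v}\simeq(a_v,b_v)$, there are $a,b\in K^\times$ such that $A\simeq(a,b)$ and $a/a_v,\,b/b_v\in K_v^{\times p}$ for all $v\in\Sigma$.
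\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:main} and Lemma \ref{lm:wa}. For the second, note that $(x,y)\mapsto(x^p,y^p)$ is continuous and that $K_v^{\times p}$ is open in $K_v^\times$.
\end{proof}
\begin{cor}\label{cor:chain}
Assume $(\mathrm C_p)$, and let $A\simeq(a_0,b_0)\simeq(a_1,b_1)$ over $K$. There are $a(t),b(t)\in K(t)^\times$ that take the values $a_i,b_i$ at $t=i$, for $i=0,1$, and satisfy $(a(t),b(t))\simeq A_{K(t)}$.
\end{cor}
\begin{proof}
The two presentations give points of $X_A(K)$. Use Corollary \ref{cor:wa} over $K(t)$ to approximate them at $t=0$ and $t=1$ by a pair $(x(t),y(t))$. Take $a(t)=x(t)^p$ and $b(t)=y(t)^p$.
\end{proof}
\begin{cor}\label{cor:lift}
Assume $(\mathrm C_p)$. Let $R$ be a semilocal $k$-algebra with Jacobson radical $J$, and let $\cA$ be an Azumaya $R$-algebra of degree $p$. Then every symbol pair of $\cA/J\cA$ lifts to a symbol pair of $\cA$.
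\end{cor}
\begin{proof}
The pairs of matrices that generate $M_p$ form a $\PGL_p$-torsor over a variety $B$, which classifies Azumaya algebras of degree $p$ with two generators. Let $\mathcal X\to B$ be the corresponding twist of $X$. Its generic fibre is retract rational by Theorem \ref{thm:main}. Spreading out, we find a dense open $B_0\subset B$ and an open $\mathcal X_0\subset\mathcal X|_{B_0}$ with nonempty fibres that is a retract, over $B_0$, of an open $\mathcal N\subset\Aff^n_{B_0}$.

The residue fields of $R$ are infinite. So we can choose two elements of $\cA$ whose reductions define points of $B_0$ at all maximal ideals. They generate $\cA$ by Nakayama's lemma, and the resulting morphism $\Spec R\to B$ factors through $B_0$.

Over each residue field, the rational points of $\GL_1(\cA)\times\Gm^2$ are Zariski dense in this group, which acts transitively on the geometric fibre of $X_\cA$. Such points lift simultaneously to $R$. We may thus assume that the given pair lies in $\mathcal X_0(R/J)$. Lift its image in $\mathcal N(R/J)$ to $\Aff^n(R)$. The lift lies in $\mathcal N(R)$, and the retraction maps it to the required pair.
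\end{proof}
\begin{rmk}
The conclusion of Corollary \ref{cor:lift} is equivalent to $(\mathrm C_p)$. To see the converse, apply it to the local ring of $B$ at a point where the algebra is split.
\end{rmk}

\subsection{Extraspecial groups}
There are two extraspecial groups $\Gamma$ of order $p^5$. Each is a central extension
\[1\longrightarrow\ZZ/p\longrightarrow\Gamma\longrightarrow(\ZZ/p)^4\longrightarrow1.\]
In suitable coordinates $t_1,\dots,t_4$, its class is $t_1\cup t_2+t_3\cup t_4+\varepsilon\,\delta(t_4)$. Here $\delta$ is the Bockstein map, and $\varepsilon$ is $0$ or $1$ according to whether $\Gamma$ has exponent $p$ or $p^2$.

By Kummer theory, a continuous homomorphism $\Gal_K\to(\ZZ/p)^4$ is given by $a,b,c,d\in K^\times/K^{\times p}$. Up to signs, cup products correspond to symbols, and the Bockstein of the character of $d$ corresponds to $(\zeta,d)$; see \cite{Led}. Hence there is $e\in\{0,\pm1\}$, independent of $K$, such that the homomorphism lifts to $\Gamma$ if and only if
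\begin{equation}\label{eq:obs}
(a,b)+(\zeta^ec,d)=0\quad\text{in }\Br(K).
\end{equation}
\begin{thm}\label{thm:extra}
Assume $(\mathrm C_p)$, as holds for $p=5$. Let $\Gamma$ be extraspecial of order $p^5$.
\begin{enumerate}
\item For every field $K\supset k$ and finite set $\Sigma$ of places of $K$, the map $H^1(K,\Gamma)\to\prod_{v\in\Sigma}H^1(K_v,\Gamma)$ is surjective.
\item For every faithful representation $V$, the field $k(V)^\Gamma$ is retract rational. Thus $\Gamma$ has a generic Galois extension and a generic polynomial over $k$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\varphi_v\colon\Gal_{K_v}\to\Gamma$ be given for $v\in\Sigma$. Their projections to $(\ZZ/p)^4$ correspond to elements $a_v,b_v,c_v,d_v\in K_v^\times$ satisfying \eqref{eq:obs}. Choose $a,b\in K^\times$ with the same classes as $a_v,b_v$ modulo $K_v^{\times p}$, and set $A=(b,a)$.

By \eqref{eq:obs}, the algebras $A_{K_v}$ and $(\zeta^ec_v,d_v)$ have the same Brauer class. They have the same degree, so they are isomorphic. By Corollary \ref{cor:wa}, we can write $A\simeq(\zeta^ec,d)$, where $c,d\in K^\times$ have the same local classes as $c_v,d_v$. Then $a,b,c,d$ satisfy \eqref{eq:obs} over $K$, so they come from a homomorphism $\varphi\colon\Gal_K\to\Gamma$.

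For each $v$, the restriction of $\varphi$ and $\varphi_v$ have the same projection. They therefore differ by a character $\chi_v$ with values in the centre $\ZZ/p$. The map $K^\times\to\prod_vK_v^\times/K_v^{\times p}$ is onto, so the $\chi_v$ are restrictions of one character of $\Gal_K$. Twisting $\varphi$ by it proves (1). Part (2) follows from (1) and Lemma \ref{lm:torsors}.
\end{proof}
\begin{cor}\label{cor:noncyclic}
If an extraspecial group of order $p^5$ has no generic Galois extension over $\CC$, then the generic division algebra of degree $p$ over $\CC$ is not cyclic.\qed
\end{cor}

\subsection{Groups of order $5^5$}
We number the isoclinism families as in \cite{Jam}.
\begin{cor}\label{cor:class}
Let $\Gamma$ be a group of order $5^5$ and $V$ a faithful complex representation. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a generic Galois extension over $\CC$;
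\item $H^3_{\rm nr}(\CC(V)^\Gamma,\QQ/\ZZ)=0$;
\item $\Gamma$ does not belong to $\Phi_6$, $\Phi_7$ or $\Phi_{10}$.
\end{enumerate}
\end{cor}
\begin{proof}
A retract rational field over $\CC$ has no unramified cohomology in positive degrees \cite{Mer}, so (1) implies (2). The equivalence of (2) and (3) is a theorem of Hoshi, Kang and Yamasaki \cite{HKY}.

Assume (3). The groups in $\Phi_1$, $\Phi_2$, $\Phi_3$, $\Phi_4$ and $\Phi_9$ have an abelian subgroup of index five, and the group in $\Phi_8$ is metacyclic \cite{Jam}. Kang proved that $\CC(V)^\Gamma$ is retract rational whenever $\Gamma$ has an abelian normal subgroup with cyclic quotient \cite{Kan}; see also \cite{HKK}. The only family left is $\Phi_5$, which is covered by Theorem \ref{thm:extra}.
\end{proof}

\end{document}
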